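\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}

\title{A short proof of the 4-factor-criticality of vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph of even order is {\em $4$-factor-critical} if a perfect matching remains whichever four vertices are deleted. Sun and Zhang proved that, among connected non-bipartite vertex-transitive graphs of even order at least 6, the 4-factor-critical ones are exactly those of degree at least 5. Their proof rests on a long case analysis for the degrees 5 and 6. In this paper, we give a short proof which treats all degrees together and uses no outside results other than the theorems of Tutte and Mantel.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. Let $p\equiv n\pmod 2$. A graph $G$ on $n$ vertices is {\em $p$-factor-critical} if $G-W$ has a perfect matching for every set $W$ of $p$ vertices. This notion is due to Favaron \cite{Favaron} and Yu \cite{Yu}. For $p=1$ and $p=2$ it gives the {\em factor-critical} and the {\em bicritical} graphs of classical matching theory.

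A graph is {\em vertex-transitive} if its automorphism group has a single orbit on the vertices. For such graphs the cases $p=1,2$ are settled in the book of Lov\'{a}sz and Plummer.

\begin{thm}[\cite{LP}]\label{vtg} A connected vertex-transitive graph of odd order is factor-critical, and a connected non-bipartite vertex-transitive graph of even order is bicritical.
\end{thm}

Zhang and Sun \cite{ZS} dealt with $p=3$: the cycles are the only connected vertex-transitive graphs of odd order at least 5 that are not 3-factor-critical. Sun and Zhang \cite{SZ} then obtained the following answer for $p=4$.

\begin{thm}[\cite{SZ}]\label{main} A connected non-bipartite vertex-transitive graph of even order $n\geq6$ is $4$-factor-critical if and only if its degree $k$ is at least $5$.
\end{thm}

In particular, when $k\geq5$ any two disjoint edges of such a graph lie in a perfect matching, that is, the graph is {\em $2$-extendable}. This is a large step in the problem of Chan, Chen and Yu \cite{Chan} of determining the 2-extendable Cayley graphs. The bipartite and the cubic cases were later settled by Li and Gao \cite{LG}.

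To our knowledge, the proof in \cite{SZ} is the only one in the literature. It starts from a set $X$ given by a Tutte-type theorem and studies the atoms of the $s$-restricted edge-connectivity for $4\leq s\leq8$. For $k=5$ and $k=6$ it goes through the possible values of these connectivities and the subgraphs that the atoms can induce. In this paper we give a short proof of Theorem \ref{main} that needs no such classification.

We also start from $X$, and we take from \cite{ZS,SZ} the count of the edges at $X$ and the division into graphs with and without triangles. Two observations replace the case analysis. First, $G-X$ has at least two nontrivial odd components, because every non-empty independent set $Y$ has at least $|Y|+4$ neighbors (Lemma \ref{independent}). This comes from minimizing $|N(A)|-|A|$, a function that counts vertices instead of edges. It disposes of the case of one nontrivial component, on which most of \cite[Section 3]{SZ} is spent. Second, a small edge-cut around a nontrivial odd component would contain at least four edges of some perfect matching (Lemma \ref{cross}), whereas the choice of $X$ allows at most three. Together these finish the triangle-free case at once, and a short count finishes the other case.

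The method of atoms goes back to Mader \cite{Mader70,Mader71} and Watkins \cite{Watkins}, and was developed for general relations by Hamidoune (see \cite{Hamidoune}). We reprove the forms of it that we need and name the closest sources as we go. Section 2 contains notation and basic facts, Section 3 contains the lemmas on atoms, and Theorem \ref{main} is proved in Section 4.

\section{Preliminaries}

Let $G$ be a graph with vertex-set $V$, and let $A\subseteq V$. We write $\overline{A}=V\setminus A$, and $G[A]$ for the subgraph induced by $A$. The edge-set of $G[A]$ is $E(A)$, the set of edges between $A$ and $\overline{A}$ is $\nabla(A)$, and $d(A)=|\nabla(A)|$. By $N(A)$ we mean the set of all vertices having a neighbor in $A$, so that $N(A)$ may meet $A$. We put $N[A]=A\cup N(A)$. Components are identified with their vertex-sets, and a component is {\em trivial} if it has one vertex. The number of odd components of $G$ is $c_{0}(G)$. A {\em vertex-cut} is a set $Z\subseteq V$ for which $G-Z$ is disconnected.

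\begin{thm}[\cite{Tutte}]\label{tutte} A graph $G$ has a perfect matching if and only if $c_{0}(G-Z)\leq|Z|$ for every $Z\subseteq V$.
\end{thm}

Mantel's theorem \cite{Mantel} states that a triangle-free graph on $a$ vertices has at most $a^{2}/4$ edges. Since $d(A)=k|A|-2|E(A)|$ in a $k$-regular graph, we have the following bounds.

\begin{Lemma}\label{bound} Let $A$ be a set of $a$ vertices in a $k$-regular graph $G$. Then $d(A)\geq a(k+1-a)$. If $G$ is triangle-free, then $d(A)\geq a(k-\frac{a}{2})$.
\end{Lemma}

Both bounds are concave in $a$, so on an interval they are smallest at an endpoint. The next two inequalities are standard, and follow by comparing the contributions of each edge to the two sides.

\begin{Lemma}\label{submodular} For $S,T\subseteq V$, both $d(S\cap T)+d(S\cup T)$ and $d(S\setminus T)+d(T\setminus S)$ are at most $d(S)+d(T)$.
\end{Lemma}

We also use a count of Zhang and Sun, and include its proof.

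\begin{Lemma}[\cite{ZS}]\label{triangle} If a vertex-transitive graph $G$ has a triangle and $X\subseteq V$, then $G-X$ has at most $|E(X)|$ trivial components.
\end{Lemma}
\begin{proof} Every vertex lies in the same number $q\geq1$ of triangles, so every edge lies in at most $q$. Each trivial component lies in $q$ triangles, and each of these consists of that vertex and an edge of $E(X)$. In all there are at most $q|E(X)|$ such triangles.
\end{proof}

\section{Atoms of vertex-transitive graphs}

Throughout this section, $G$ is a connected non-bipartite vertex-transitive graph of even order $n$ and degree $k\geq5$.

We begin with neighborhoods. Let $R$ be one of the two maps $A\mapsto N(A)$ and $A\mapsto N[A]$, and put $f(A)=|R(A)|-|A|$. As $R(A\cup B)=R(A)\cup R(B)$ and $R(A\cap B)\subseteq R(A)\cap R(B)$, we have
\begin{equation}\label{sub}
f(A\cap B)+f(A\cup B)\leq f(A)+f(B).
\end{equation}
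Call $A$ {\em admissible} if $A\neq\emptyset$ and $R(A)\neq V$. Suppose that admissible sets exist, and let $\mu$ be the least value of $f$ on them. An admissible set $F$ with $f(F)=\mu$ is a {\em fragment}, and a fragment of least cardinality is an {\em atom}. Let $a$ be the cardinality of the atoms.

The next lemma is the classical atom argument \cite{Mader70,Watkins,Hamidoune}. For open neighborhoods, compare the fragments of bipartite graphs used by Wang and Zhang \cite{WZ}.

\begin{Lemma}\label{atom} (a) The atoms partition $V$, and every fragment is a union of atoms.\\
(b) Let $Q$ be the graph on the atoms in which two distinct atoms are adjacent if an edge of $G$ joins them. Then $Q$ is connected and $r$-regular for some $r\geq2$. Moreover, either $\mu=ra$, or else $R=N$, the atoms are independent sets and $\mu=(r-1)a$.
\end{Lemma}
\begin{proof} (a) For a fragment $F$, put $F^{*}=V\setminus R(F)$. Then $F^{*}\neq\emptyset$ and $|F|+|F^{*}|+\mu=n$. Since adjacency is symmetric, $R(F^{*})$ is disjoint from $F$. So $F^{*}$ is admissible and $f(F^{*})\leq n-|F|-|F^{*}|=\mu$. Thus $F^{*}$ is a fragment, and $|F^{*}|\geq a$.

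Suppose that an atom $A$ meets $F$ and is not contained in $F$. Then $A\cap F$ is admissible and smaller than $A$, so $f(A\cap F)>\mu$. By (\ref{sub}), $f(A\cup F)<\mu$. Hence
$$|R(A\cup F)|<a+|F|+\mu\leq|F^{*}|+|F|+\mu=n.$$
So $A\cup F$ is admissible, contrary to the definition of $\mu$. Therefore an atom lies in every fragment that it meets. In particular, distinct atoms are disjoint. By vertex-transitivity the atoms cover $V$, and (a) follows.

(b) The automorphisms of $G$ permute the atoms transitively, so the connected graph $Q$ is regular, say of degree $r$. For an atom $A$, the set $R(A)=V\setminus A^{*}$ is a union of atoms by (a). So it consists of the $r$ atoms adjacent to $A$, possibly together with $A$.

If $A\subseteq R(A)$, then $\mu=ra$. Here $r\geq2$, since otherwise $Q$ has at most two vertices and $R(A)=V$. If $A\cap R(A)=\emptyset$, then $R=N$, the atoms are independent and $\mu=(r-1)a$. Here $r\geq2$, since otherwise $G$ is bipartite.
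\end{proof}

We apply this lemma once for each choice of $R$.

\begin{Lemma}\label{independent} Every non-empty independent set $Y$ of $G$ satisfies $|N(Y)|\geq|Y|+4$.
\end{Lemma}
\begin{proof} Take $R(A)=N(A)$. The set $Y$ is admissible because it is disjoint from $N(Y)$, so it suffices to show that $\mu\geq4$. Suppose $\mu\leq3$. For an atom $A$ we have $5\leq k\leq|N(A)|=a+\mu$, so $a\geq2$ and $ra>\mu$. By Lemma \ref{atom}(b), the atoms are independent and $(r-1)a=\mu\leq3$. Hence $r=2$ and $a=\mu$, and $a+\mu\geq5$ gives $a=3$. Now $Q$ is a cycle of even length $n/3$. As the atoms are independent, $G$ is bipartite, a contradiction.
\end{proof}

The second application is essentially a special case of the results of Watkins \cite{Watkins}.

\begin{Lemma}\label{vertexcut} If $Z$ is a vertex-cut of $G$ with $|Z|\leq5$ and $|Z|<k$, then $|Z|=4$ and every component of $G-Z$ has even order.
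\end{Lemma}
\begin{proof} Take $R(A)=N[A]$. Each component $C$ of $G-Z$ is admissible and has $f(C)\leq|Z|$, so $\mu\leq|Z|<k$. For an atom $A$ we have $k+1\leq|N[A]|=a+\mu$, so $a\geq2$. By Lemma \ref{atom}(b), $ra=\mu\leq5$, which forces $r=a=2$ and $\mu=4$. Then $k+1\leq6$, so $k=5$ and $|Z|=4=\mu$. Hence each component of $G-Z$ is a fragment, and so is a disjoint union of atoms of cardinality 2.
\end{proof}

We now turn to edge-cuts. Put
$$\theta=\begin{cases}2k-3,&\text{if $G$ has a triangle},\\ 2k,&\text{if $G$ is triangle-free}.\end{cases}$$
Call $A\subseteq V$ {\em thin} if $3\leq|A|\leq n-3$ and $d(A)\leq\theta$. The complement of a thin set is thin. By Lemma \ref{bound}, $d(A)\geq2k-2$ for $3\leq|A|\leq k-1$, and if $G$ is triangle-free, then $d(A)\geq3k-\frac{9}{2}>2k$ for $3\leq|A|\leq2k-3$. So a thin set has at least $k$ vertices, and at least $2k-2$ if $G$ is triangle-free. In particular,
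\begin{equation}\label{size}
\text{every thin set has more than $\theta/2$ vertices.}
\end{equation}

The following lemma is of a familiar kind. Close variants are due to van den Heuvel and Jackson \cite{HJ} and to Ou and Zhang \cite{OZ}, and a recent one is in Cao, Lu and Zhao \cite[Section 2]{CLZ}.

\begin{Lemma}\label{block} Suppose that $G$ has a thin set. Then $V$ can be partitioned into sets of a common cardinality $s$, called {\em blocks}, such that\\
(a) $5\leq s\leq\theta$, and $s\geq8$ if $G$ is triangle-free;\\
(b) the edges between different blocks form a perfect matching $M$ of $G$;\\
(c) $d(U)\geq s$ for every union $U$ of blocks other than $\emptyset$ and $V$.
\end{Lemma}
\begin{proof} Among the thin sets with the least value of $d$, let $S$ be one of least cardinality $s$. Then $5\leq s\leq n/2$, and $s\geq8$ if $G$ is triangle-free. Every set $B$ with $3\leq|B|\leq n-3$ has $d(B)\geq d(S)$, and the inequality is strict if $|B|<s$.

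Let $T\neq S$ be the image of $S$ under an automorphism, and suppose that $T$ meets $S$. If $|S\cap T|\geq3$, then $|\overline{S\cup T}|=n-2s+|S\cap T|\geq3$, so $d(S\cap T)>d(S)$ and $d(S\cup T)\geq d(S)$. If $|S\cap T|\leq2$, then $3\leq|S\setminus T|=|T\setminus S|<s$, so both $d(S\setminus T)$ and $d(T\setminus S)$ exceed $d(S)$. Either case contradicts Lemma \ref{submodular}. Hence the images of $S$ partition $V$, and we take them as the blocks.

Since automorphisms permute the blocks, every vertex has the same number $h$ of neighbors outside its block, and $h\geq1$ as $G$ is connected. By (\ref{size}), $hs=d(S)\leq\theta<2s$. So $h=1$ and $d(S)=s$. This gives (a) and (b), and (c) follows from the choice of $S$.
\end{proof}

\begin{Lemma}\label{cross} If $A$ is a thin set of odd cardinality, then $G$ has a perfect matching with at least four edges in $\nabla(A)$.
\end{Lemma}
\begin{proof} Take the blocks and the matching $M$ from Lemma \ref{block}, and put $m=|M\cap\nabla(A)|$. As $|A|$ is odd, $m\geq1$. Suppose $m\leq3$. Let $U$ be the union of the blocks that have more than half of their vertices in $A$, and let $D$ be the symmetric difference of $A$ and $U$. We will show that
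\begin{equation}\label{near}
|D|\leq s/2\quad\text{and}\quad|D|+m<s.
\end{equation}

Let $B$ be a block and put $c=|B\cap D|$. Then $B\cap D$ is one of $B\cap A$ and $B\setminus A$, and $c\leq s/2\leq\theta/2$. The graph $G[B]$ is $(k-1)$-regular, so it has exactly $k-1$ edges in $\nabla(A)$ if $c=1$. If $c\geq2$, it has at least $2k-4$ edges in $\nabla(A)$, by Lemma \ref{bound} applied to $G[B]$. Indeed, if $G$ has a triangle, then $2\leq c\leq k-2$ and so $c(k-c)\geq2k-4$. Otherwise $2\leq c\leq k\leq2k-4$ and so $c(k-1-\frac{c}{2})\geq2k-4$.

Suppose first that no block contains two vertices of $D$. Then $m+(k-1)|D|=d(A)\leq2k$. So either $|D|\leq1$, or $|D|=2$ and $m\leq2$. As $s\geq5$, (\ref{near}) holds.

Suppose next that some block contains at least two vertices of $D$. No other block meets $D$, because $m+(2k-4)+(k-1)>2k$. So $|D|\leq s/2$. If $G$ has a triangle, then $m\leq\theta-(2k-4)=1$, and otherwise $s\geq8$. In both cases $m<s/2$, and (\ref{near}) holds again.

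By (\ref{size}) and (\ref{near}), $D$ is not thin. So $D$ is neither $A$ nor $\overline{A}$, which means that $U$ is neither $\emptyset$ nor $V$. Every edge of $\nabla(U)$ belongs to $M$, and either lies in $\nabla(A)$ or has an end in $D$. Hence $d(U)\leq m+|D|<s$, contradicting Lemma \ref{block}(c).
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $G$ be the graph in the theorem. If $k\leq4$, choose a vertex $v$ and delete four vertices other than $v$, including all its neighbors. This isolates $v$, so $G$ is not 4-factor-critical.

Now let $k\geq5$, and suppose that $G-W$ has no perfect matching for some set $W$ of four vertices. By Theorem \ref{tutte} there is a set $W'\subseteq\overline{W}$ with $c_{0}(G-W-W')>|W'|$, and the two sides have the same parity since $n$ is even. So $X=W\cup W'$ satisfies
$$|X|\geq4\quad\text{and}\quad c_{0}(G-X)\geq|X|-2.$$
Let $Y$ be the union of the trivial components of $G-X$, and let $H_{1},\dots,H_{p}$ be its nontrivial odd components. Then
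\begin{equation}\label{vertices}
|X|\leq|Y|+p+2.
\end{equation}
Summing the degrees of the vertices of $X$ gives $k|Y|+\sum_{i=1}^{p}d(H_{i})+2|E(X)|\leq k|X|$. With (\ref{vertices}) this yields
\begin{equation}\label{edges}
\sum_{i=1}^{p}\bigl(d(H_{i})-k\bigr)+2|E(X)|\leq2k.
\end{equation}

\textbf{Claim 1.} \emph{$p\geq2$.}

If $Y=\emptyset$, this follows from (\ref{vertices}) and $|X|\geq4$. Otherwise $Y$ is a non-empty independent set with $N(Y)\subseteq X$. Then $|X|\geq|Y|+4$ by Lemma \ref{independent}, and (\ref{vertices}) again gives $p\geq2$.

\vskip 2mm
\textbf{Claim 2.} \emph{$d(H_{i})>\theta$ for each $i$.}

Otherwise $H_{i}$ is thin, as $|H_{i}|\geq3$ and $|\overline{H_{i}}|\geq|X|\geq4$. By Lemma \ref{cross}, some perfect matching has at least four edges between $H_{i}$ and $X$. It also has an edge from each of the other odd components to $X$. So $|X|\geq c_{0}(G-X)+3$, a contradiction.

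\vskip 2mm
\textbf{Case 1.} \emph{$G$ is triangle-free.}

By Claims 1 and 2, the sum in (\ref{edges}) has at least two terms, and every term exceeds $k$. This is a contradiction.

\vskip 2mm
\textbf{Case 2.} \emph{$G$ has a triangle.}

By Claim 2, $d(H_{i})-k\geq k-2\geq3$. This number equals $k(|H_{i}|-1)-2|E(H_{i})|$, so it is even and hence at least 4. Thus (\ref{edges}) gives
$$p(k-2)+2|E(X)|\leq2k\quad\text{and}\quad4p+2|E(X)|\leq2k.$$
Since $k\geq5$ and $p\geq2$, the first inequality implies $p\leq3$ and $|E(X)|\leq2$. The second, with Lemma \ref{triangle}, implies $|Y|\leq k-2p$. By (\ref{vertices}),
\begin{equation}\label{last}
|X|\leq|Y|+p+2\leq k-p+2\leq k.
\end{equation}

Suppose $|X|<k$. Then $Y=\emptyset$, so $X$ is a vertex-cut with $|X|\leq p+2\leq5$. As $H_{1}$ has odd order, this contradicts Lemma \ref{vertexcut}.

Thus equality holds throughout (\ref{last}), and $|Y|=k-4\geq1$. Choose $y\in Y$. Then $N(y)=X$, so $y$ lies in $|E(X)|\leq2$ triangles, and the same holds for every vertex of $G$. We finish by comparing largest components, an idea used in \cite[Section 4]{SZ}.

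The components of $G-N[y]$ are those of $G-X$ other than $\{y\}$. Let $C$ be a largest one, and choose $H\in\{H_{1},H_{2}\}$ different from $C$. The set $Z=N(C)\setminus C\subseteq X$ separates $C$ from $y$, so $|Z|\geq4$ by Lemma \ref{vertexcut}. Let $v\in H$. Then $N[v]$ is disjoint from $C$. If some $z\in Z$ were not adjacent to $v$, then $C\cup\{z\}$ would lie in one component of $G-N[v]$. This is impossible by the choice of $C$, since $G-N[v]$ is isomorphic to $G-N[y]$. So every vertex of $H$ is adjacent to every vertex of $Z$. An edge of $G[H]$ therefore lies in at least four triangles, although its ends lie in at most two. This contradiction proves the theorem. \qed

\begin{thebibliography}{99}
\bibitem{CLZ} M. Cao, M. Lu, X. Zhao, Matchings and near-optimal 2-factor packings in percolated vertex-transitive graphs, arXiv:2607.20157.
\bibitem{Chan} O. Chan, C.C. Chen, Q. Yu, On 2-extendable abelian Cayley graphs, Discrete Math. 146 (1995) 19--32.
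\bibitem{Favaron} O. Favaron, On $k$-factor-critical graphs, Discuss. Math. Graph Theory 16 (1996) 41--51.
\bibitem{Hamidoune} Y.O. Hamidoune, Some additive applications of the isoperimetric approach, arXiv:0706.0635.
\bibitem{HJ} J. van den Heuvel, B. Jackson, On the edge connectivity, hamiltonicity, and toughness of vertex-transitive graphs, J. Combin. Theory Ser. B 77 (1999) 138--149.
\bibitem{LG} Q. Li, X. Gao, Classification of 2-extendable bipartite and cubic non-bipartite vertex-transitive graphs, arXiv:1612.02988.
\bibitem{LP} L. Lov\'{a}sz, M.D. Plummer, Matching Theory, North-Holland, Amsterdam, 1986, Theorem 5.5.24.
\bibitem{Mader70} W. Mader, \"{U}ber den Zusammenhang symmetrischer Graphen, Arch. Math. 21 (1970) 331--336.
\bibitem{Mader71} W. Mader, Minimale $n$-fach kantenzusammenh\"{a}ngende Graphen, Math. Ann. 191 (1971) 21--28.
\bibitem{Mantel} W. Mantel, Problem 28, Wiskundige Opgaven 10 (1907) 60--61.
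\bibitem{OZ} J. Ou, F. Zhang, 3-Restricted edge connectivity of vertex transitive graphs, Ars Combin. 74 (2005) 291--301.
\bibitem{SZ} W. Sun, H. Zhang, 4-Factor-criticality of vertex-transitive graphs, Electron. J. Combin. 23(3) (2016) \#P3.1. Our description of the proof follows arXiv:1409.2117.
\bibitem{Tutte} W.T. Tutte, The factorization of linear graphs, J. London Math. Soc. 22 (1947) 107--111.
\bibitem{WZ} J. Wang, H. Zhang, Nontrivial independent sets of bipartite graphs and cross-intersecting families, arXiv:1101.2257.
\bibitem{Watkins} M.E. Watkins, Connectivity of transitive graphs, J. Combin. Theory 8 (1970) 23--29.
\bibitem{Yu} Q. Yu, Characterizations of various matching extensions in graphs, Australas. J. Combin. 7 (1993) 55--64.
\bibitem{ZS} H. Zhang, W. Sun, 3-Factor-criticality of vertex-transitive graphs, arXiv:1212.3940.
\end{thebibliography}
\end{document}
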